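\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Exact Recovery of Locations from Highly Corrupted Directions at the Connectivity Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Locating $n$ points from the directions between some of their pairs is a basic step in three-dimensional reconstruction. The task is difficult because few pairs are measured and many of the measurements are wrong. Two convex programs, least unsquared deviations (LUD) and ShapeFit, are standard tools for it, but their exact recovery guarantees require random graphs of polynomial degree. In this work, we show that both programs are exact \emph{as soon as the expected degree exceeds $(1+\varepsilon)\log n$}, which is optimal for any method. For bounded locations, an adversary may corrupt a constant fraction of the directions at every point. For Gaussian locations, the tolerated fraction has order $1/\sqrt{\log n}$, and we prove that this order is sharp for both programs. A trimmed version of LUD tolerates a constant fraction in the Gaussian case as well. The results also cover the simultaneous recovery of cameras and scene points in $\R^3$. The proof derives a null space property from the equidistribution of the locations, following an idea of Tran and Ward for chaotic systems.
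\end{abstract}

\maketitle

\section{Introduction}

Determining a set of points from relative measurements is a recurring task in computer vision, robotics and sensor networks. In structure from motion, once the camera orientations are known, two overlapping images give the direction from one camera to the other but not the distance \cite{OVBS17}. The \emph{location recovery problem} asks for the camera positions, up to translation and scale. Only a small share of the pairs is measured, and mismatched images make many of the directions completely wrong.

Two convex programs have been proposed for this setting: LUD, by \"Ozye\c{s}il and Singer \cite{OS15}, and ShapeFit, by Hand, Lee and Voroninski \cite{HLV18a}. Their theory has been developed in a common model. The locations are $n$ independent Gaussian points in $\R^3$, each pair is measured with probability $p$, and an adversary replaces up to $\alpha np$ directions at every point. In \cite{HLV18a}, ShapeFit is proved exact for $p\gtrsim n^{-1/5}\log^{3/5}n$ and $\alpha\lesssim p^4/\log^3n$. Lerman, Shi and Zhang \cite{LSZ18} proved LUD exact for $p\gtrsim n^{-1/3}\log^{1/3}n$ and $\alpha\lesssim p^{4/3}/\log^{9/2}n$. In the bipartite version, the directions join cameras to scene points. There ShapeFit is known to be exact in sufficiently high dimension \cite{HLV18b}, which leaves out the physical case.

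Another approach removes bad edges by testing their consistency on triangles. The strongest guarantee we know for sparse graphs is that of Li, Shi and Lerman \cite{LSL25}, with $p\gtrsim n^{-1/2}\log^{1/2}n$ and $\alpha\lesssim\log^{-1/2}n$. Triangle tests cannot work for $p\ll n^{-1/2}$, where almost no edge lies in a triangle. The graph, however, stays connected down to $p=\log n/n$. To our knowledge, two questions have remained open. Does any efficient method withstand adversarial corruption down to this threshold? And how much corruption do the two convex programs really tolerate?

Decoding by $\ell_1$ minimization is governed by a null space property \cite{CT05,BSV13}: no admissible perturbation may concentrate on a small set of measurements. Tran and Ward \cite{TW17} verified this property for data generated by a chaotic flow. Their key observation is that individual measurements need not be understood. The data equidistribute according to a measure on which no nontrivial perturbation vanishes identically. Compactness then gives a lower bound on the total residual that is uniform over all perturbations, while the corrupted measurements are handled by a crude upper bound.

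In this work, we carry that idea over to location recovery and answer both questions. \textbf{Suppose that the locations equidistribute according to a measure that vanishes on lines, that they have sub-Gaussian tails, and that the expected degree is at least $(1+\varepsilon)\log n$. Then LUD and ShapeFit are exact with high probability, even if a fraction $c/\rho$ of the directions at every point is corrupted, where $\rho$ is one plus the radius of the configuration. This order is optimal for both programs, and a trimmed version of LUD tolerates a fraction $c$ independent of $\rho$.} The same holds in the bipartite problem in every dimension $d\ge3$, for measures that vanish on planes. The locations need not be random.

The new difficulty is that the number of unknowns grows with $n$, so compactness does not apply directly. We split each perturbation into a sparse part and a bounded part, as is common in random matrix theory \cite{RV08}. The sparse part is controlled by expansion, in the spirit of \cite{BGIKS08}. For the bounded part, equidistribution and compactness produce two large sets of points between which \emph{every} pair has a large residual. The rigidity of triangles and of skew quadrilaterals, used in \cite{HLV18a,HLV18b}, is needed only among the points and not in the measurement graph. Our treatment of the scale and of short edges in LUD follows \cite{LSZ18}.

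Section 2 describes the problem. Section 3 reduces recovery to a rigidity inequality, collects the statistical properties of the data, and proves the main theorem. The trimmed method is given in Section 4 and the matching negative results in Section 5. Section 6 contains closing remarks.

\section{Problem Setting}

Let $t_1,\dots,t_n$ be distinct points of $\R^d$, $d\ge2$, and let $G=([n],E)$ be a graph. We write $|\cdot|$ for the Euclidean norm and $P_v=I-vv^T$ for a unit vector $v$. Put
\[
\ell_{ij}=|t_i-t_j|,\qquad u_{ij}=\frac{t_i-t_j}{\ell_{ij}},\qquad P_{ij}=P_{u_{ij}},\qquad w_i=\frac1{1+|t_i|},\qquad \rho=1+\max_{i\le n}|t_i|.
\]
For each edge we observe a unit vector $v_{ij}=-v_{ji}$. It equals $u_{ij}$ outside an unknown set $B\subset E$ of corrupted edges. The set $B$ and the values on it are arbitrary, and may depend on $G$ and on the locations. For an edge set $E'$, let $\deg_{E'}(i)$ be the number of its edges at $i$, and let $\Sigma(E')=\sum_{ij\in E'}\ell_{ij}$ be its total length.

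The LUD program is
\begin{equation}\label{lud}
\min_x\ F(x)=\sum_{ij\in E}\ \min_{\alpha_{ij}\ge1}|x_i-x_j-\alpha_{ij}v_{ij}|,
\end{equation}
and the ShapeFit program is
\begin{equation}\label{sf}
\min_x\ Q(x)=\sum_{ij\in E}|P_{v_{ij}}(x_i-x_j)|\quad\text{subject to}\quad L(x)=\sum_{ij\in E}\langle x_i-x_j,v_{ij}\rangle=1.
\end{equation}
Both are invariant under translation, and we omit the usual centering constraint. A program is \emph{exact} if it has a minimizer and every minimizer has the form $x_i=a+st_i$ with $s>0$.

The graph $G$ is obtained by keeping each edge of a host graph $H$ independently with probability $p$. We treat two models.
\begin{itemize}
\item \emph{Camera model.} $H$ is the complete graph. There is one \emph{side}, $[n]$, and we put $k=1$.
\item \emph{Camera--point model.} $n$ is even and $H$ is the complete bipartite graph whose two \emph{sides} are the odd and the even indices. We put $k=2$ and assume $d\ge3$.
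\end{itemize}
The neighbors of $i$ in $H$ are its \emph{partners}. Let $D$ be the expected degree in $G$, so that $D/n\le p\le2D/n$.

\begin{definition}
A sequence $t_1,t_2,\dots$ of distinct points is \emph{admissible} if there are a probability measure $\mu$ and a constant $K$ such that:
\begin{itemize}
\item[(A1)] the empirical measure of each side converges weakly to $\mu$;
\item[(A2)] $\mu$ vanishes on every affine subspace of dimension $k$;
\item[(A3)] $\frac1n\sum_{i\le n}\exp(|t_i|^2/K)\le K$ for all large $n$.
\end{itemize}
\end{definition}

Independent Gaussian points are admissible almost surely. In the camera model, so is a typical orbit of an ergodic map on a compact set, provided the invariant measure vanishes on lines. With $K_1=1+K^2$, condition (A3) gives
\begin{equation}\label{moments}
\sum_i|t_i|\le K_1n,\qquad \sum_i|t_i|^2\le K^2n,\qquad \rho\le1+\sqrt{K\log(Kn)}.
\end{equation}

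For the rest of the paper we fix $\varepsilon>0$ and an admissible sequence, and take $n$ large. Constants depend only on $d,\mu,K,\varepsilon$ and on the parameters indicated. ``With high probability'' means with probability tending to one as $n\to\infty$.

\section{Recovery Guarantee Analysis}

We first identify the null space property that the two programs need. We then record how the locations and the graph behave, and finally verify the property.

\subsection{Theory from Sparse Recovery}

For $W\subset[n]$ and a perturbation $h=(h_i)_{i\in W}$ with $h_i\in\R^d$, put
\[
r_{ij}(h)=|P_{ij}(h_i-h_j)|,\qquad \cR_W(h)=\sum_{ij\in E,\ i,j\in W}r_{ij}(h),\qquad \|h\|_w=\sum_{i\in W}w_i|h_i|.
\]
A perturbation is \emph{trivial} if $h_i=a+bt_i$ for some $a\in\R^d$ and $b\in\R$. Adding a trivial perturbation changes none of the residuals $r_{ij}$.

\begin{definition}
The induced graph $G[W]$ is \emph{$\kappa$-rigid} if every $h$ on $W$ can be written as $h_i=a+bt_i+g_i$ with
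\[
\cR_W(h)\ge\kappa D\|g\|_w .
\]
\end{definition}

This lower bound will be compared with the following crude upper bound:
\begin{equation}\label{crude}
\deg_{E'}(i)\le\alpha Dw_i\ \text{ for all } i\quad\Longrightarrow\quad\sum_{ij\in E'}|g_i-g_j|\le\alpha D\|g\|_w .
\end{equation}

\begin{proposition}\label{prop:lud}
Let $G[W]$ be $\kappa$-rigid, and consider only the edges inside $W$. Suppose that for some $\delta>0$:
\begin{itemize}
\item[(i)] the edges shorter than $\delta$ have total length greater than $2\Sigma(B)$;
\item[(ii)] each $i\in W$ has at most $\kappa Dw_i/4$ edges that are corrupted or have length at most $\delta$.
\end{itemize}
Then LUD on $G[W]$ is exact.
\end{proposition}

\begin{proof}
Consider the convex function $f(s)=F(st)$. An uncorrupted edge contributes $(1-s\ell_{ij})_+$ to it, and a corrupted edge contributes an $\ell_{ij}$-Lipschitz function. By (i), $f$ is strictly decreasing on $(-\infty,1/\delta]$. As $s\to\infty$, each term either vanishes eventually or tends to infinity. Hence (i) alone implies that
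\begin{equation}\label{scale}
f\text{ has a minimizer, and every minimizer satisfies } s\ge1/\delta .
\end{equation}

Let $s_*$ be a minimizer, and let $B'$ be the set of edges described in (ii). Given any $x$, use rigidity to write $x-s_*t=a+bt+g$, and put $x^\xi=s_*t+\xi(x-s_*t)$. For small $\xi>0$, every edge outside $B'$ satisfies $(s_*+\xi b)\ell_{ij}>1$. Such an edge contributes zero to $f(s_*+\xi b)$ and at least $\xi r_{ij}(g)$ to $F(x^\xi)$. For an edge of $B'$, the two contributions differ by at most $\xi|g_i-g_j|$. By \eqref{crude},
\[
F(x^\xi)\ge f(s_*+\xi b)+\xi\Big(\cR_W(g)-2\sum_{ij\in B'}|g_i-g_j|\Big)\ge f(s_*)+\frac{\xi\kappa D}{2}\|g\|_w .
\]
Convexity gives $F(x)\ge f(s_*)+\kappa D\|g\|_w/2$. So $s_*t$ is a minimizer of $F$, and every minimizer has $g=0$. Its scale minimizes $f$ and is therefore positive.
\end{proof}

For ShapeFit we can also allow noise on the uncorrupted edges.

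\begin{proposition}\label{prop:sf}
Suppose that $G$ is $\kappa$-rigid, all degrees are at most $8D$, $\sum_i|t_i|\le K_1n$ and $\Sigma(E)\ge c_1nD$. There are $c,C>0$, depending only on $\kappa,K_1,c_1$, with the following property. If $\deg_B(i)\le cD/\rho$ for all $i$, and $|v_{ij}-u_{ij}|\le\sigma\le c/\rho$ outside $B$, then every minimizer of \eqref{sf} has the form
\begin{equation}\label{stable}
x_i=a+s(t_i+g_i),\qquad s>0,\qquad\|g\|_w\le C\sigma n .
\end{equation}
If $\sigma=0$, ShapeFit is exact.
\end{proposition}

\begin{proof}
We have $\Sigma(E)\le8K_1nD$ and $\Sigma(B)\le cK_1nD/\rho$. Write $Q(t)=Q_0+Q_B$, where $Q_B$ is the sum over $B$. Outside $B$ we have $\|P_{v_{ij}}-P_{ij}\|\le\sigma$. Hence, for small $c$,
\[
Q_0\le8K_1\sigma nD,\qquad Q(t)\le9cK_1nD/\rho,\qquad L(t)\ge(1-\sigma)\Sigma(E)-2\Sigma(B)\ge c_1nD/2 .
\]
By homogeneity we may replace the constraint by $L(x)=L(t)$. For such $x$, use rigidity to write $x=a+(1+b)t+g$. Then $bL(t)=-L(g)$. Since $\sum_E|g_i-g_j|\le8D\rho\|g\|_w$, we get
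\begin{equation}\label{bbound}
|b|\le\frac{16\rho\|g\|_w}{c_1n},\qquad |b|\,Q(t)\le\frac{144cK_1}{c_1}D\|g\|_w .
\end{equation}
The triangle inequality on each edge, followed by \eqref{crude} and \eqref{bbound}, gives
\begin{align*}
Q(x)&\ge\cR_{[n]}(g)-2\sum_B|g_i-g_j|-\sigma\sum_E|g_i-g_j|+|1+b|(Q_B-Q_0)\\
&\ge Q(t)-2Q_0+\big(\kappa-10c-144cK_1/c_1\big)D\|g\|_w .
\end{align*}
For small $c$ the last bracket is at least $\kappa/2$. A minimizer therefore has $\|g\|_w\le32K_1\sigma n/\kappa$. After decreasing $c$, \eqref{bbound} gives $|b|\le1/2$, and \eqref{stable} follows. If $\sigma=0$, then $Q(x)\ge Q(t)$, with equality only when $g=0$ and $b=0$.
\end{proof}

\subsection{Statistical Behavior of the Locations and the Graph}

The first lemma makes the non-degeneracy assumption (A2) uniform.

\begin{lemma}\label{lem:tubes}
For every $\beta>0$ there are $R\ge1$, $\tau\in(0,1]$ and finitely many closed sets $Z_1,\dots,Z_q$ with the following properties. For every affine subspace $\Lambda$ of dimension at most $k$, the set
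\[
\{y:|y|\ge R\}\cup\{y:\dist(y,\Lambda)\le\tau\}
\]
lies in some $Z_s$. For large $n$, each $Z_s$ contains less than a fraction $\beta$ of each side, and less than a fraction $\beta$ of the partners of each vertex.
\end{lemma}

\begin{proof}
Choose $R$ with $\mu(|y|\ge R)<\beta/2$. It suffices to treat the $k$-dimensional subspaces that meet the closed ball of radius $R+1$, and these form a compact family. By (A2), each such $\Lambda$ has a closed $r$-neighborhood of measure less than $\beta/2$, for some $r\in(0,1]$. Let $Z$ be the union of this neighborhood with $\{|y|\ge R\}$. Then $Z$ contains the $r/2$-neighborhood of every subspace sufficiently close to $\Lambda$. Take a finite subcover, and let $\tau$ be the smallest of the numbers $r/2$. The last assertion follows from (A1), since the $Z_s$ are closed and $\mu(Z_s)<\beta$.
\end{proof}

We use Chernoff's bounds \cite[Chapter 2]{JLR00}. If $X$ is binomial with mean $m$, then
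\begin{equation}\label{chernoff}
\mathbb P(X\ge x)\le(em/x)^x\quad(x>0),\qquad \mathbb P(X\le x)\le e^{-m}(em/x)^x\quad(0<x\le m).
\end{equation}
Fix $\beta,c_0\in(0,1/4]$ so small that
\begin{equation}\label{choice}
(1+\varepsilon)\big(1-\beta-c_0\log(e/c_0)\big)>1 .
\end{equation}
From now on, $R$ and $\tau$ are the constants of Lemma \ref{lem:tubes} for this $\beta$. We call $V=\{i:|t_i|<R\}$ the \emph{core}. It contains at least three quarters of each side.

\begin{lemma}\label{lem:graph}
Let $D\ge(1+\varepsilon)\log n$, and fix $\eta\in(0,1]$ and $\gamma,\delta>0$. With high probability:
\begin{itemize}
\item[(G1)] All degrees are at most $8D$.
\item[(G2)] For every line $\Lambda$, every vertex has at least $c_0D$ neighbors $j\in V$ with $\dist(t_j,\Lambda)>\tau$.
\item[(G3)] Every set $S$ of at most $(\eta/e)^2n$ vertices spans at most $\eta D|S|$ edges.
\item[(G4)] If $S,T$ are disjoint sets of at least $\gamma n$ vertices each, and every pair in $S\times T$ is an edge of $H$, then $G$ has at least $\gamma^2nD/2$ edges between them.
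\item[(G5)] The edges inside $V$ that are shorter than $\delta$ have total length at least $c_\delta nD$, for a constant $c_\delta>0$.
\item[(G6)] Every vertex $i$ has at most $\eta Dw_i$ edges of length at most $\delta_\eta$, for a constant $\delta_\eta\in(0,1]$.
\item[(G7)] Every vertex has at most $\eta D$ neighbors $j$ with $|t_j|\ge R_\eta$, for a constant $R_\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(G1) fails at a given vertex with probability at most $(e/8)^{8D}\le n^{-8}$.

For (G2), the number of neighbors of a given vertex outside a given $Z_s$ has mean between $(1-\beta)D$ and $D$. It is below $c_0D$ with probability at most $\exp(-D(1-\beta-c_0\log(e/c_0)))$. This is $o(1/n)$ by \eqref{choice}, and there are finitely many sets $Z_s$.

For (G3), a set of size $s\le(\eta/e)^2n$ spans at most $Ds^2/n$ edges on average. It violates the bound with probability at most $(es/(\eta n))^{\eta Ds}\le(s/n)^{\eta Ds/2}$. There are at most $(en/s)^s$ such sets, and $s/n\le e^{-2}$. So the total probability is at most $\sum_{s\ge1}e^{-(\eta D-3)s}=o(1)$.

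For (G4), there are at most $4^n$ pairs $S,T$, and each fails with probability at most $e^{-\gamma^2nD/8}$.

For (G5), note that $\mu$ has no atoms. Its support therefore contains two distinct points of norm less than $R$ at distance less than $\delta/2$. By (A1), small disjoint open balls around them each contain a positive fraction of each side. Apply (G4) to the points in these balls.

For (G6), let $q_i$ be the fraction of the partners of $i$ within distance $\delta_\eta\le1$ of $t_i$. By \eqref{chernoff}, the failure probability at $i$ is at most $e^{-2D}$ provided that
\[
q_i\le\frac{\eta w_i}{e}\exp\Big(-\frac{2}{\eta w_i}\Big).
\]
The right side decays only exponentially in $|t_i|$, whereas (A3) gives $q_i\le2K\exp(-(|t_i|-1)_+^2/K)$. So the condition holds whenever $|t_i|$ exceeds a constant depending on $\eta$. For the remaining vertices it holds by Lemma \ref{lem:tubes}, if $\delta_\eta$ is small enough.

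For (G7), choose $R_\eta$ so that at most a fraction $(\eta/e)e^{-2/\eta}$ of the partners of any vertex have norm at least $R_\eta$. The failure probability at each vertex is again at most $e^{-2D}$.
\end{proof}

\subsection{Recovering Locations from Corrupted Directions}

We use two elementary identities. If $z\ne0$, then
\begin{equation}\label{sine}
|P_{ij}z|=|z|\sin\angle(u_{ij},z)=|z|\,\frac{\dist(t_j,\,t_i+\R z)}{\ell_{ij}} .
\end{equation}
For unit vectors, $\sin\angle(u,u')=\|P_u-P_{u'}\|$, so the sine satisfies the triangle inequality. Writing $\Lambda_{jj'}$ for the line through $t_j$ and $t_{j'}$, we obtain
\begin{equation}\label{triang}
|P_{ij}z|+|P_{ij'}z|\ge|z|\sin\angle(u_{ij},u_{ij'})=|z|\,\frac{\ell_{jj'}\dist(t_i,\Lambda_{jj'})}{\ell_{ij}\,\ell_{ij'}} .
\end{equation}

The next lemma plays the role of the compactness lemma in \cite{TW17}. It concerns only the locations and does not involve $G$.

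\begin{lemma}\label{lem:flat}
For all $\nu\in(0,1/4]$ and $C_1>0$ there are $\theta,\gamma>0$ such that the following holds for large $n$. Let $g$ be a perturbation on $V$ with $\sum_{i\in V}|g_i|\le C_1n$. Suppose that, for all $a$ and $b$, more than $\nu n$ vertices of $V$ satisfy $|g_i-a-bt_i|>1/2$. Then there are disjoint sets $S,T\subset V$, of at least $\gamma n$ vertices each, such that every pair $(i,j)\in S\times T$ is an edge of $H$ and has $r_{ij}(g)\ge\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tubes}, there is $\tau_1>0$ such that at most $\nu n/4$ points lie within distance $\tau_1$ of any affine subspace of dimension at most $k$.

Discard the vertices with $|g_i|>4C_1/\nu$. There are at most $\nu n/4$ of them. The remaining pairs $(t_i,g_i)$ lie in a fixed compact set, which we partition into finitely many cells of diameter at most $\zeta$. The value of $\zeta$ is chosen at the end. Sort the vertices into classes by side and by cell, and let $q'$ be the number of possible classes. Put $\gamma=\nu/(4q')$ and discard the classes with fewer than $\gamma n$ vertices. The set $U$ that remains has $|V\setminus U|\le\nu n/2$, and it contains at least $3n/8-n/8=n/4$ vertices of each side. Let $r_*$ be the largest residual $r_{ij}(g)$ over the edges of $H$ inside $U$ with $\ell_{ij}\ge\tau_1$. We bound $r_*$ from below.

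Choose a \emph{frame} in $U$, consisting of one pair of vertices from each side. Choose them one at a time, each at distance more than $\tau_1$ from the affine hull of the earlier ones. This is possible by the choice of $\tau_1$.

A perturbation $h$ of the frame is trivial if its residuals vanish on all edges of $H$ inside the frame. In the camera model the frame has two points, and this is immediate. In the camera--point model these edges form a $4$-cycle, on which $h_i-h_j=b_{ij}(t_i-t_j)$. The four edge vectors span a three-dimensional space, so their only linear relation is that they sum to zero around the cycle. Hence the $b_{ij}$ are equal, and $h$ is trivial.

Thus the linear map $h\mapsto(P_{ij}(h_i-h_j))$ on the frame has a kernel of constant dimension $d+1$. It depends continuously on the frame, which ranges over a compact set of configurations. So its smallest nonzero singular value is bounded below. Consequently there are $a,b$ such that $\tilde g_i=g_i-a-bt_i$ satisfies
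\[
|\tilde g_j|\le C_2r_*\quad\text{for all $j$ in the frame},
\]
where $C_2$ depends only on $d,R,\tau_1$.

More than $\nu n$ vertices of $V$ have $|\tilde g_i|>1/2$. At most $\nu n/2$ of them lie outside $U$, and at most $\nu n/2$ lie within $\tau_1$ of a line through one of the frame's pairs. Let $i$ be one of the others. It is a partner of both members $j,j'$ of one of the pairs. By \eqref{triang},
\[
\frac{\tau_1^2}{8R^2}\le|P_{ij}\tilde g_i|+|P_{ij'}\tilde g_i|\le r_{ij}(g)+r_{ij'}(g)+|\tilde g_j|+|\tilde g_{j'}|\le2(1+C_2)r_* .
\]
So $r_*\ge2\theta$, where $\theta=\tau_1^2/(32R^2(1+C_2))$ does not depend on $\zeta$.

The residual is a uniformly continuous function of $(t_i,g_i,t_j,g_j)$ on our compact set, as long as $|t_i-t_j|\ge\tau_1/2$. Choose $\zeta\le\tau_1/4$ so small that moving the endpoints of an edge of length at least $\tau_1$ within their cells changes its residual by at most $\theta$. Take for $S$ and $T$ the classes of the endpoints of an edge attaining $r_*$.
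\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Fix $\varepsilon>0$ and an admissible sequence of locations, in either model. There are constants $c,C>0$ such that, if
\[
D\ge(1+\varepsilon)\log n,
\]
then with high probability the following statements hold simultaneously for all choices of the corruption.
\begin{itemize}
\item[(a)] If $\deg_B(i)\le cD/(1+|t_i|)$ for every $i$, then LUD is exact. More generally, LUD is exact on $G[W]$ whenever $W\supset V$ and this bound holds for all $i\in W$.
\item[(b)] If $\deg_B(i)\le cD/\rho$ for every $i$, then ShapeFit is exact. If the directions outside $B$ carry errors of size at most $\sigma\le c/\rho$, then every minimizer satisfies \eqref{stable}.
\end{itemize}
\end{theorem}

By (G1) and (G2), all degrees are comparable to $D$. A bound of the form $\deg_B(i)\le cD$ therefore allows a constant fraction of the edges at every vertex. Before proving the theorem, we state its two main cases.

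\begin{corollary}\label{cor:main}
Let $D\ge(1+\varepsilon)\log n$, in either model. With high probability, both LUD and ShapeFit are exact
\begin{itemize}
\item whenever $\max_i\deg_B(i)\le cD$, if the locations form a bounded admissible sequence;
\item whenever $\max_i\deg_B(i)\le cD/\sqrt{\log n}$, if the locations are independent standard Gaussian vectors.
\end{itemize}
In the first case, $c$ also depends on the bound on the sequence.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In the first case $\rho$ is bounded. In the second, the strong law of large numbers makes the sequence admissible almost surely, with non-random $\mu$ and $K$. By \eqref{moments}, $\rho=O(\sqrt{\log n})$. Apply Theorem \ref{thm:main} conditionally on the sequence, and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the event of Lemma \ref{lem:graph}, for the finitely many parameter values chosen below. The first three parts show that $G[W]$ is $\kappa$-rigid for every $W\supset V$. Write $\|g\|_1=\sum_{i\in V}|g_i|$ and $\kappa_0=c_0\tau/(2R)$. Applying (G2) to the line $t_i+\R z$ and using \eqref{sine}, we find that for all $z\in\R^d$
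\begin{equation}\label{local}
\sum_{j\in V,\ ij\in E}|P_{ij}z|\ \ge\
\begin{cases}
\kappa_0D|z|,& i\in V,\\
\kappa_0Dw_i|z|,& i\notin V.
\end{cases}
\end{equation}

\medskip\noindent\emph{Sparse perturbations.}
Put $\eta=\kappa_0/4$ and $\nu=(\eta/e)^2$. Let $g$ be a perturbation on $V$ supported on at most $\nu n$ vertices. For every edge,
\[
r_{ij}(g)\ge\big||P_{ij}g_i|-|P_{ij}g_j|\big|\ge|P_{ij}g_i|+|P_{ij}g_j|-2\min(|g_i|,|g_j|).
\]
Let $S_y=\{i\in V:|g_i|>y\}$, and let $e(S_y)$ be the number of edges it spans. By (G3),
\[
\sum_{ij\in E,\ i,j\in V}\min(|g_i|,|g_j|)=\int_0^\infty e(S_y)\,dy\le\eta D\int_0^\infty|S_y|\,dy=\eta D\|g\|_1 .
\]
Summing over the edges and using \eqref{local}, we obtain
\begin{equation}\label{sparse}
\cR_V(g)\ge\tfrac12\kappa_0D\|g\|_1 .
\end{equation}

\medskip\noindent\emph{Arbitrary perturbations of the core.}
Let $h$ be any perturbation on $W$. Let $m\ge0$ be the smallest number such that, for some $a$ and $b$, at most $\nu n$ vertices of $V$ satisfy $|h_i-a-bt_i|>m$. The minimum is attained, because it is the least of finitely many distances to finite-dimensional subspaces. Fix such $a,b$ and put $g_i=h_i-a-bt_i$.

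On $V$, write $g=g'+g''$, where $g''$ is the restriction of $g$ to the vertices with $|g_i|>m$. By \eqref{sparse} and (G1),
\[
\tfrac12\kappa_0D\|g''\|_1\le\cR_V(g'')\le\cR_V(h)+\cR_V(g')\le\cR_V(h)+8nDm .
\]
Since $\|g'\|_1\le nm$, it follows that
\begin{equation}\label{split}
\|g\|_1\le C_0\big(nm+\cR_V(h)/D\big),\qquad C_0=1+16/\kappa_0 .
\end{equation}

Suppose that $\cR_V(h)<nDm$. Then $m>0$ and $\|g/m\|_1\le2C_0n$. By the minimality of $m$, the perturbation $g/m$ also satisfies the second hypothesis of Lemma \ref{lem:flat}. That lemma and (G4) give $\cR_V(h)\ge\theta\gamma^2nDm/2$. So in every case $nDm$ is at most a constant times $\cR_V(h)$, and \eqref{split} yields
\begin{equation}\label{core}
D\|g\|_1\le C_3\cR_V(h).
\end{equation}

\medskip\noindent\emph{Vertices outside the core.}
For $i\in W\setminus V$, inequality \eqref{local} gives
\[
\kappa_0Dw_i|g_i|\le\sum_{j\in V,\ ij\in E}\big(r_{ij}(h)+|g_j|\big).
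\]
Summing over $i$ and using (G1), we get
\[
\kappa_0D\sum_{i\in W\setminus V}w_i|g_i|\le\cR_W(h)+8D\|g\|_1 .
\]
Together with \eqref{core} and $w_i\le1$, this shows that $G[W]$ is $\kappa$-rigid for a constant $\kappa\in(0,1]$ that does not depend on $W$.

\medskip\noindent\emph{Conclusion.}
Let $\delta=\delta_{\kappa/8}$ be given by (G6), and let $c_\delta$ be given by (G5). Take $c\le\min(\kappa/8,c_\delta/3)$. Under the hypothesis of (a), condition (ii) of Proposition \ref{prop:lud} holds. The corrupted edges inside $W$ have total length at most $\sum_{i\in W}\deg_B(i)|t_i|\le cnD$, so condition (i) holds as well. This proves (a). After decreasing $c$, part (b) follows from Proposition \ref{prop:sf} with $c_1=c_\delta$.
\end{proof}

\section{Reconstruction Method}

The factor $1/\rho$ in Theorem \ref{thm:main} comes from remote points, which see most of their neighbors in almost the same direction. Such points can be recognized from the corrupted data. We set them aside and locate them at the end.

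\bigskip
\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\textbf{Algorithm (trimmed LUD).} Given: $G$, the directions $v_{ij}$, and a threshold $\lambda D$.
\begin{enumerate}
\item Let $W$ be the set of vertices $i$ for which the smallest eigenvalue of $\sum_{j:\,ij\in E}P_{v_{ij}}$ is at least $\lambda D$.
\item Solve \eqref{lud} on $G[W]$ to obtain $(x_i)_{i\in W}$.
\item For $i\notin W$, let $x_i$ be a point on the largest number of the lines $x_j+\R v_{ij}$, where $j\in W$ and $ij\in E$.
\end{enumerate}
\end{minipage}}
\bigskip

The last step can be carried out by checking the pairwise intersections of the lines. In exact arithmetic, the method therefore costs one LUD program and polynomially many further operations.

\begin{theorem}\label{thm:trim}
Under the assumptions of Theorem \ref{thm:main}, there are constants $\lambda,c'>0$ such that, with high probability, trimmed LUD returns $x_i=a+st_i$ with $s>0$ for every corruption with $\max_i\deg_B(i)\le c'D$.
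\end{theorem}

\begin{proof}
Put $\lambda=c_0\tau^2/(8R^2)$ and take $c'<\lambda/2$. Corruption changes the matrix in step (1) by at most $c'D$ in norm. For $i\in V$ and a unit vector $z$, (G2) and \eqref{sine} give $\sum_{j:\,ij\in E}|P_{ij}z|^2\ge2\lambda D$. Hence $V\subset W$.

Next let $t_i\ne0$ and $z=t_i/|t_i|$. Then
\begin{equation}\label{radial}
|P_{ij}z|\le2|t_j|/|t_i| .
\end{equation}
Indeed, this follows from \eqref{sine} if $|t_j|\le|t_i|/2$, and it is trivial otherwise. Let $R'=R_{\lambda/4}$ be given by (G7), and put $R''=R'\sqrt{128/\lambda}$. If $|t_i|\ge R''$, then
\[
\sum_{j:\,ij\in E}|P_{ij}z|^2\le\frac{\lambda D}{4}+8D\cdot\frac{4R'^2}{|t_i|^2}\le\frac{\lambda D}{2},
\]
so $i\notin W$. Thus all points of $W$ have norm less than $R''$. If $c'\le c/(1+R'')$, Theorem \ref{thm:main}(a) shows that step (2) is exact. After a translation and a rescaling we may assume that $x_j=t_j$ on $W$.

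In step (3), the point $t_i$ misses at most $c'D$ of the lines. Let $y\ne t_i$. An uncorrupted line contains $y$ only if $t_j$ lies on the line through $y$ and $t_i$. By (G2), $y$ misses at least $(c_0-c')D$ lines. Since $c'<\lambda/2<c_0/2$, the point $t_i$ is the unique optimum.
\end{proof}

\section{Sharpness Results}

Two simple obstructions apply to every method. First, if $D\le(1-\varepsilon)\log n$, then $G$ has an isolated vertex with high probability \cite{JLR00}, and that point cannot be located. Second, suppose that $\lceil\deg_E(i)/2\rceil$ edges at a vertex $i$ may be corrupted. Then half of its edges can report $t_i$ while the other half report a different point, and the two configurations are indistinguishable. So Theorem \ref{thm:trim} is optimal in the degree, including the leading constant, and optimal in the corruption up to a constant factor.

We now show that the factor $1/\rho$ is necessary for the two convex programs.

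\begin{proposition}\label{prop:sharp}
Suppose that the admissible sequence is unbounded and that $D\ge(1+\varepsilon)\log n$. With high probability, there is a corruption of at most $CD/\rho$ edges, all at one vertex, for which neither LUD nor ShapeFit is exact.
\end{proposition}

\begin{proof}
Let $t_i$ be a point of largest norm, so that $w_i=1/\rho$, and put $z=t_i/|t_i|$. By \eqref{moments}, the sum $\sum_{j:\,ij\in E}|t_j|$ has mean at most $2K_1D$ and variance at most $2K^2D$. With high probability it is at most $3K_1D$, and then \eqref{radial} gives
\[
\sum_{j:\,ij\in E}|P_{ij}z|\le7K_1D/\rho .
\]
Put $N=\lceil4(7K_1+1)D/\rho\rceil$. By \eqref{moments}, $D/\rho\to\infty$, so $N\le CD/\rho$. Since $\rho\to\infty$, (G2) provides $N$ neighbors $j$ of $i$ with $|t_j|\le|t_i|/4$. On these edges set $v_{ij}=v$, where $v$ is a unit vector orthogonal to $z$. They satisfy
\[
\langle t_i-t_j,z\rangle\ge\tfrac34|t_i|,\qquad \ell_{ij}\le\tfrac54|t_i|,\qquad \Sigma(B)\le2N\rho=O(D).
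\]
We move the $i$th point in the direction $-z$ and compute one-sided derivatives.

Suppose that LUD is exact, with minimizer $st$. Let $\delta=\delta_1$ be given by (G6). By (G5) and \eqref{scale}, $s\ge1/\delta\ge1$. An uncorrupted edge longer than $\delta$ has derivative $|P_{ij}z|$. The other uncorrupted edges at $i$ number at most $D/\rho$, and each has derivative at most $1$. So the uncorrupted edges contribute at most $N/4$. For a corrupted edge, the ray $[1,\infty)v$ is orthogonal to $z$ and lies at distance at most $s\ell_{ij}+1$ from $s(t_i-t_j)$. Its derivative is therefore at most
\[
-\frac{s\langle t_i-t_j,z\rangle}{s\ell_{ij}+1}\le-\frac13 .
\]
The total is negative, a contradiction.

Suppose that ShapeFit is exact. Then $t$ minimizes $Q/L$ over $\{L>0\}$. Each corrupted edge contributes at most $-3/5$ to the derivative of $Q$, so this derivative is at most $-3N/5+N/4\le-N/3$. Also $0<Q(t)\le2N\rho$. The derivative of $L$ has absolute value at most $8D$, and $L(t)\ge c_\delta nD/2$. Hence the derivative of $\log(Q/L)$ is at most
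\[
-\frac1{6\rho}+\frac{16}{c_\delta n}.
\]
This is negative for large $n$ by \eqref{moments}, again a contradiction.
\end{proof}

For Gaussian locations, $\rho$ has order $\sqrt{\log n}$. Corollary \ref{cor:main} and Proposition \ref{prop:sharp} therefore determine the tolerance of both programs up to a constant factor. Table \ref{tab} compares the guarantees.

\begin{table}[ht]
\begin{tabular}{|l|c|c|}
\hline
Method & Edge probability $p$ & Corrupted fraction per vertex\\ \hline
ShapeFit \cite{HLV18a} & $Cn^{-1/5}\log^{3/5}n$ & $cp^4/\log^3n$\\
LUD \cite{LSZ18} & $Cn^{-1/3}\log^{1/3}n$ & $cp^{4/3}/\log^{9/2}n$\\
Triangle consistency \cite{LSL25} & $Cn^{-1/2}\log^{1/2}n$ & $c/\sqrt{\log n}$\\ \hline
ShapeFit and LUD (Corollary \ref{cor:main}) & $(1+\varepsilon)\log n/n$ & $c/\sqrt{\log n}$ (sharp order)\\
Trimmed LUD (Theorem \ref{thm:trim}) & $(1+\varepsilon)\log n/n$ & $c$\\ \hline
\end{tabular}
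\medskip
\caption{Guarantees under adversarial corruption for Gaussian locations in $\R^3$, in the camera model.}\label{tab}
\end{table}

\section{Conclusion and Discussion}

Combining equidistribution of the locations with expansion of the measurement graph, we have shown that location recovery withstands adversarial corruption at the connectivity threshold. We have determined the tolerance of LUD and ShapeFit up to a constant factor, and given an efficient method that tolerates a constant fraction of corrupted directions at every point. The recovery proofs use the graph only through (G1)--(G7), so they apply to any graph with these properties.

Several questions remain. Our constants come from compactness and are not explicit, and we have not determined the largest constant fraction that an efficient method can tolerate. We have proved stability under noise for ShapeFit but not for LUD. Finally, real view graphs favor nearby cameras. It would be useful to extend Lemma \ref{lem:flat} to host graphs that contain only short edges.

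\end{document}
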